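# Information Causality and Tsirelson's Bounds: All Bipartite Scenarios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Information causality was recently shown to recover the quantum correlators when each of two parties has two binary measurements. We consider arbitrary numbers of inputs and outputs, and prove that two established forms of the principle imply macroscopic locality: (a) every box that is not macroscopically local violates, by an unbounded amount, the one-bit inequality for pairwise independent data, and (b) no such box occurs in a theory whose mutual information obeys data processing and the chain rule. Each form therefore gives exactly the quantum correlation matrices, and hence Tsirelson's bound for every XOR game. The proofs use orthogonal transformations to exchange one source for another with the same covariance. The form with mutually independent data and arbitrarily long messages is not decided here.

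## I. Introduction

Tsirelson [1] showed that the correlators of a bipartite quantum experiment are exactly the inner products of vectors of length at most one. No-signalling allows much more. A long-standing goal is to derive this Hilbert space structure from a statement about information.

The leading candidate is information causality [2]. Alice holds independent bits and sends $m$ bits to Bob, who is asked about one of them. The principle says that his information, summed over the possible questions, is at most $m$. Two stronger forms hold in classical and quantum theory.

- The *pairwise form*, due to Pawłowski and Winter [3], takes $m=1$ and asks only that the data be pairwise independent. A related quadratic bound appears in [4].
- The *axiomatic form* asks that the theory have a mutual information with the three properties from which the principle is derived in [2].

The consequences of these statements are well understood for two binary measurements per party. Tsirelson's bound on the CHSH expression follows from the original inequality [2] and from entropic axioms [4]–[6]. Gachechiladze and Miklin [7] obtained all quantum correlators of this scenario from a version with correlated data. They also obtained macroscopic locality [8], the requirement that sums over many copies of an experiment behave classically; see [9] for a related second-order analysis. Once marginals are included, information causality admits some non-quantum boxes [10], while excluding some macroscopically local ones [11], [12].

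Much less is known for larger scenarios. The inequalities of [13] match macroscopic locality on certain slices where Bob has two inputs. Those of Jain, Gachechiladze and Miklin [14] allow any number of inputs, but are weaker than macroscopic locality, and the authors ask whether the missing constraints can be derived. On any fixed number of copies, the usual inequalities permit unbounded violations of quantum bounds [15].

Our approach has a parallel in network information theory. Asnani, Shomorony, Avestimehr and Weissman [16], building on [17], showed that a scheme for Gaussian sources can serve any source with the same covariance. An orthogonal transformation changes the distribution of a block while preserving its second moments. Clipping and finite precision make the scheme insensitive to the remaining discrepancy. Macroscopic locality is also a condition on covariances, and we ask the following questions.

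- **Question 1:** Does the pairwise form imply macroscopic locality in every bipartite scenario?
- **Question 2:** Does the axiomatic form imply it?

Both answers are yes. For the first, we use two conversions. One, as in [16], makes the outputs of a box nearly Gaussian, so that they can be rounded to bits. The other turns a source tailored to the box into pairwise independent bits. For the second, we encode a Gaussian vector in the state of a system. We bound the information in that system from above in one orthonormal basis and from below in another.

Section II states the results and Section III collects the lemmas. Sections IV and V prove the two theorems, and Section VI concludes. The appendices contain the remaining proofs.

## II. Problem Formulation and Main Results

Information is measured in bits. A *box* is a conditional distribution $P(a,b|x,y)$ on finite sets whose marginals $P(a|x)$ and $P(b|y)$ do not depend on the other party's input. Outcomes of marginal probability zero are discarded. If $a,b\in\{\pm1\}$, the *correlation matrix* is $C_{xy}=\mathsf E[ab|x,y]$. If the marginals are also uniform, $P$ is a *correlation box*.

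Let $\mathcal A_x$ be the space of real functions $f(a)$ with mean zero under $P(a|x)$, with the $L^2$ inner product. Define $\mathcal B_y$ likewise, and define $K_{xy}:\mathcal A_x\to\mathcal B_y$ by
$$\langle g,K_{xy}f\rangle=\mathsf E[f(a)g(b)\,|\,x,y].$$

**Definition 1.** Let $\gamma=\gamma(P)$ be the least $c\ge0$ for which some positive semidefinite operator on $\bigoplus_x\mathcal A_x\oplus\bigoplus_y\mathcal B_y$ has every diagonal block equal to $c$ times the identity, and every $(y,x)$ block equal to $K_{xy}$. The box is *macroscopically local* if $\gamma\le1$.

The least value exists by compactness. This is the covariance completion criterion of [8], equivalently the first level of the Navascués–Pironio–Acín hierarchy. We write $\bar\gamma=\max\{1,\gamma\}$.

A *wiring* of $k$ copies is a decision tree that queries one party's end of each copy once and then returns a real number. Both the order and the inputs may be adaptive. Two wirings produce the outcome strings $\mathbf a,\mathbf b$ with probability $\prod_tP(a_t,b_t|x_t(\mathbf a),y_t(\mathbf b))$.

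**Definition 2.** In a *one-bit protocol*, Alice receives data $D=(D_1,\dots,D_N)$, with each $D_s$ uniform on $\{\pm1\}$.

1. Alice runs a wiring depending on $D$ and sends its output $M\in\{\pm1\}$.
2. On question $s$, Bob runs a wiring depending on $(s,M)$ and outputs $G_s\in\{\pm1\}$.

Both may use finite-valued shared and private randomness independent of $D$.

**Definition 3.** A box satisfies *pairwise information causality* if
$$\sum_s I(D_s;G_s)\le1\tag{1}$$
for every one-bit protocol with pairwise independent data and any number of copies. Let $\Gamma_k(P)$ be the supremum of $\sum_s(\mathsf E[D_sG_s])^2$ over such protocols with $k$ copies.

**Theorem 1 (Main Result 1: pairwise form).** *Let $P$ be any box.*

1. *If $P$ is macroscopically local, then $\Gamma_k(P)=1$ for all $k$.*
2. *Otherwise $\Gamma_k(P)\to\infty$, and the left side of (1) is unbounded. Thus pairwise information causality implies macroscopic locality.*
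3. *If $P$ is a correlation box, then $\Gamma_k(P)=\bar\gamma^{2k}$ for all $k$.*

For the second result we use the usual setting of a general probabilistic theory. States of a system form a convex set, and outcome probabilities are affine in the state. A joint state of a finite classical variable $X$ and a system $B$ is specified by the law of $X$ and arbitrary conditional states of $B$. Local operations include classical stochastic maps, measurements, discarding, and classically controlled preparations.

A box is *realized* if it arises from local measurements on a bipartite state. Alice's outcome $a$ of measurement $x$ then leaves Bob's system in a state $\omega_{a|x}$, and no-signalling gives
$$\sum_aP(a|x)\,\omega_{a|x}=\omega\qquad\text{for every }x.\tag{2}$$

**Definition 4.** A theory *has a mutual information* if a real-valued function $I(X{:}B)$ of these joint states satisfies:

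- *Consistency:* it is Shannon's mutual information when $B$ is classical.
- *Data processing:* it does not increase under a local operation on either argument.
- *Chain rule:* for classical $X$ and $Z$,
$$I(X,Z:B)-I(Z:B)=I(X:B,Z)-I(X:Z).$$

These are the properties in [2], restricted to a classical first argument. We assume neither continuity nor concavity.

**Theorem 2 (Main Result 2: axiomatic form).** *Every box realized in a theory with a mutual information is macroscopically local.*

**Note 1.** Suppose an entropy $H$ extends Shannon's, and $H(AB)-H(B)$ never decreases under operations on $B$, as in [4]. Then $H(X)+H(B)-H(XB)$ satisfies Definition 4, so Theorem 2 applies. The converse of Theorem 2 is false, by [11].

**Corollary 1.** *For a real matrix $C$ of any size, the following are equivalent:*

1. *$C$ is the correlation matrix of a quantum box.*
2. *$C$ is the correlation matrix of a box satisfying pairwise information causality.*
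3. *$C$ is the correlation matrix of a box realized in a theory with a mutual information.*

The data used to prove Theorem 1 are in fact three-wise independent. For the quadratic sum, this is the most independence that can be required.

**Proposition 1.** *Let $d$ be a power of two. The correlation box with*
$$C_{xy}=\tfrac14d^{-1/4}(-1)^{x\cdot y},\qquad x,y\in\mathbb F_2^{\log_2d},$$
*has $\gamma\ge d^{1/4}/4$. Nevertheless, $\sum_s(\mathsf E[D_sG_s])^2\le1$ for every one-bit protocol with four-wise independent data and any number of copies.*

## III. Overview of Proof Ingredients

Both proofs start by expressing $\gamma$ through orthogonal transformations. A *test* of size $r$ consists of:

- strictly positive probability vectors $p,q\in\mathbb R^r$;
- an orthogonal $r\times r$ matrix $Q$;
- inputs $x_i,y_j$ and unit vectors $f_i\in\mathcal A_{x_i}$, $g_j\in\mathcal B_{y_j}$, for $1\le i,j\le r$.

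Put $\rho_{ij}=\langle g_j,K_{x_iy_j}f_i\rangle$. For any $r\times r$ matrix $C$, define
$$\kappa_j(C)=\sum_iQ_{ji}\sqrt{p_i}\,C_{ij},\qquad \operatorname{val}(C)=\sum_j\sqrt{q_j}\,\kappa_j(C).$$
The Cauchy–Schwarz inequality gives
$$\operatorname{val}(C)^2\le\sum_j\kappa_j(C)^2.\tag{3}$$

The first lemma is a block version of the classical criterion for factorization through a Hilbert space [18].

**Lemma 1 (Mixing Lemma).** *If $\gamma>0$, then $\gamma$ is the supremum of $\operatorname{val}(\rho)$ over all tests.*

Taking products of a test amplifies its value, but makes its statistics too heavy-tailed to round directly to bits. As in [16], we first make them nearly Gaussian and then clip. We need only the zeroth coefficient of the unitary discrete Fourier transform, which is the normalized sum. Let $\psi_L(t)=\max\{-1,\min\{1,t/L\}\}$.

**Lemma 2 (Rounding Lemma).** *Let $F,F'$ have mean zero, variance one and correlation $\rho$. Let $\bar F,\bar F'$ be the sums of $n$ independent copies of the pair, divided by $\sqrt n$. For every $L>0$ and all large $n$,*
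$$\big|L^2\,\mathsf E[\psi_L(\bar F)\psi_L(\bar F')]-\rho\big|\le3e^{-L^2/4}.$$

The next lemma goes the other way. We prescribe the zeroth coefficient and construct a block of uncorrelated bits around it. This is possible because pairwise independence does not force a central limit theorem (see [19]).

**Lemma 3 (Spreading Lemma).** *Let $\xi$ be finite-valued, with mean zero and variance one, and let $0<\theta<1$. For all large $n$, there is a random map from $\xi$ to $(D_1,\dots,D_n)\in\{\pm1\}^n$ such that*
$$\mathsf E[D_\ell\,|\,\xi]=\theta\xi/\sqrt n,\qquad \mathsf E[D_\ell D_{\ell'}]=0\quad(\ell\ne\ell').$$
*Negating the input negates the output in distribution.*

The upper bound in Theorem 1 uses a quantitative version of the closure of macroscopic locality under wirings [8].

**Lemma 4 (Wiring Lemma).** *To all wirings $\alpha$ of Alice and $\beta$ of Bob on $k$ copies, one can assign vectors $u_\alpha,v_\beta$ in a common Hilbert space such that*
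$$\mathsf E[\alpha\beta]=\langle u_\alpha,v_\beta\rangle,\qquad\|u_\alpha\|^2\le\bar\gamma^k\,\mathsf E\alpha^2,\qquad\|v_\beta\|^2\le\bar\gamma^k\,\mathsf E\beta^2.$$

The chain rule enters the proof of Theorem 2 only through the next lemma. We write $X_{-i}$ for all coordinates of $X$ except the $i$th.

**Lemma 5 (Sandwich Lemma).** *In a theory with a mutual information, if $X_1,\dots,X_r$ are independent, then*
$$\sum_iI(X_i:B)\le I(X:B)\le\sum_iI(X_i:B,X_{-i}).$$

Corollary 1 also needs the following statement from [3], for which we include a proof.

**Lemma 6.** *Boxes obtained from finite-dimensional quantum systems satisfy pairwise information causality.*

Finally, we record two elementary facts. Let $H_2$ be the binary entropy. For $|t|\le1$ we have $t^2/(2\ln2)\le1-H_2(\frac{1+t}2)\le t^2$. With $h_s=\mathsf E[D_s|G_s]$, this gives
$$\frac{(\mathsf E[D_sG_s])^2}{2\ln2}\le\frac{\mathsf Eh_s^2}{2\ln2}\le I(D_s;G_s)\le\mathsf Eh_s^2.\tag{4}$$
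Next, suppose finite-valued $U,W$ have marginals $\pi,\pi'$ and joint law $\pi(u)\pi'(w)(1+\varepsilon h(u,w))$. Taylor expansion gives
$$I(U;W)=\frac{\varepsilon^2}{2\ln2}\,\mathsf E_{\pi\otimes\pi'}h^2+O(\varepsilon^3).\tag{5}$$

## IV. Macroscopic Locality from Pairwise Independent Data

The upper bound on $\Gamma_k$ follows from Bessel's inequality. For the lower bound, a test supplies a source $\xi\in\mathbb R^r$ with identity covariance, whose values correspond to Alice's inputs. We spread each coordinate over a block of bits. Each bit is then guessed with a small advantage, but the sum of the squared advantages is almost unchanged.

**Proof of Theorem 1.**

*Step 1: the upper bound.* By convexity we may fix all shared and private randomness. Let $\alpha_D$ be Alice's wiring. Let $\beta_s^\pm$ be Bob's wirings on question $s$ and message $\pm1$. The indicator of $M=\pm1$ is $(1\pm\alpha_D)/2$, so
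$$\mathsf E[G_s|D]=\tfrac12\big(\mathsf E\beta_s^++\mathsf E\beta_s^-\big)+\tfrac12\big(\mathsf E[\alpha_D\beta_s^+]-\mathsf E[\alpha_D\beta_s^-]\big).\tag{6}$$
On the right, $D$ is fixed and the expectations are over the boxes. The first term does not depend on $D$, by no-signalling. Since $\mathsf ED_s=0$, Lemma 4 gives
$$\mathsf E[D_sG_s]=\Big\langle\mathsf E[D_su_{\alpha_D}],\ \tfrac12\big(v_{\beta_s^+}-v_{\beta_s^-}\big)\Big\rangle.$$
The variables $D_s$ are orthonormal, and therefore
$$\sum_s(\mathsf E[D_sG_s])^2\le\bar\gamma^k\sum_s\|\mathsf E[D_su_{\alpha_D}]\|^2\le\bar\gamma^k\,\mathsf E\|u_{\alpha_D}\|^2\le\bar\gamma^{2k}.$$
Sending $D_1$ shows that $\Gamma_k\ge1$. This proves part 1 and the upper bound in part 3.

*Step 2: a protocol from a correlation matrix.* Fix $p,q,Q$ as in a test. Suppose that, on local indices $i$ and $j$, the parties can produce signs $\alpha_i$ and $\beta_j$ without communication, with $\mathsf E[\alpha_i\beta_j]=C_{ij}$. For each $0<\theta<1$, we construct a protocol that uses this procedure once and satisfies
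$$\sum_s(\mathsf E[D_sG_s])^2\ge\theta^2\operatorname{val}(C)^2.\tag{7}$$

Draw an index $T\sim p$ and an independent uniform sign $\sigma$. Put
$$\xi_j=\sigma\,Q_{jT}/\sqrt{p_T}.$$
Then $\mathsf E\xi_j=0$ and $\mathsf E[\xi_j\xi_{j'}]=\sum_iQ_{ji}Q_{j'i}=\delta_{jj'}$.

Apply Lemma 3 to each $\xi_j$, with a common $n$ and independent randomness, to obtain bits $D_{j\ell}$. They have mean zero and are uncorrelated within each block. For $j\ne j'$,
$$\mathsf E[D_{j\ell}D_{j'\ell'}]=\frac{\theta^2}{n}\,\mathsf E[\xi_j\xi_{j'}]=0.$$
The bits are thus uniform and pairwise independent. Their joint law is invariant under global negation, so they are also three-wise independent. We use this law for the data.

Given $D$, Alice privately samples $(\sigma,T)$ from its conditional distribution and sends $M=\sigma\alpha_T$. On question $(j,\ell)$, Bob outputs $G_{j\ell}=M\beta_j$. Then
$$\mathsf E[D_{j\ell}G_{j\ell}]=\mathsf E[D_{j\ell}\,\sigma C_{Tj}]=\frac\theta{\sqrt n}\,\mathsf E[\xi_j\,\sigma C_{Tj}]=\frac\theta{\sqrt n}\,\kappa_j(C).$$
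Squaring, summing over $(j,\ell)$ and using (3) proves (7).

*Step 3: amplification.* Assume $\gamma>1$. By Lemma 1, choose a test of size $r$ and value $\lambda>1$, with $\lambda$ as close to $\gamma$ as desired.

On $k$ copies, use the weights $p^{\otimes k},q^{\otimes k}$ and the matrix $Q^{\otimes k}$. For $\mathbf i=(i_1,\dots,i_k)$, Alice enters $x_{i_t}$ into copy $t$ and computes $F_{\mathbf i}=\prod_tf_{i_t}(a_t)$. Bob computes $F'_{\mathbf j}=\prod_tg_{j_t}(b_t)$ similarly. These statistics have mean zero and variance one. Their correlation matrix is $\rho^{\otimes k}$, whose value is $\lambda^k$.

For a correlation box, $f_i(a)=\pm a$ and $g_j(b)=\pm b$, so the statistics are already signs. Step 2 gives $\Gamma_k\ge\theta^2\lambda^{2k}$. Letting $\theta\to1$ and $\lambda\to\gamma$ proves part 3.

*Step 4: arbitrary outputs.* For a general box, repeat the experiment of Step 3 on $n'$ independent groups of $k$ copies, with the same indices in each group. Alice forms the normalized sum $\bar F_{\mathbf i}$ and draws a sign with conditional mean $\psi_k(\bar F_{\mathbf i})$. Bob does the same with $\bar F'_{\mathbf j}$, using independent randomness.

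There are finitely many index pairs. Lemma 2 with $L=k$ therefore shows that, for large $n'$, the correlation matrix $C$ of these signs satisfies
$$\big|k^2C_{\mathbf{ij}}-(\rho^{\otimes k})_{\mathbf{ij}}\big|\le3e^{-k^2/4}\qquad\text{for all }\mathbf i,\mathbf j.$$
By Cauchy–Schwarz, the absolute values of the coefficients of $\operatorname{val}$ sum to at most the Frobenius norm of $Q^{\otimes k}$, which is $r^{k/2}$. Hence
$$\operatorname{val}(C)\ge\frac{\lambda^k-3r^{k/2}e^{-k^2/4}}{k^2}.$$
The right side tends to infinity with $k$. By (7), the nondecreasing sequence $\Gamma_1,\Gamma_2,\dots$ is unbounded. By (4), so is the left side of (1). This proves part 2. ∎

## V. Macroscopic Locality from the Axioms of Mutual Information

By Lemma 1, Theorem 2 can be restated as follows.

**Theorem 3 (Equivalent to Theorem 2).** *For a box realized in a theory with a mutual information, every test has $\operatorname{val}(\rho)\le1$.*

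We perturb Bob's state by a weak Gaussian signal. Each coordinate of the signal tilts one of Alice's decompositions (2), which bounds the information from above. After rotation by $Q$, the coordinates are still independent, and each is matched to one of Bob's measurements. This bounds the same information from below. We quantize both sets of coordinates because the axioms concern finite classical systems. Rotation invariance plays the same role here as in Kwapień's characterization of Hilbert spaces [20].

**Proof of Theorem 3.**

*Step 1: the ensemble.* Define
$$w_i=\sum_aP(a|x_i)f_i(a)\,\omega_{a|x_i}.$$
By (2),
$$\omega+tw_i=\sum_aP(a|x_i)\big(1+tf_i(a)\big)\,\omega_{a|x_i}.\tag{8}$$
This is a state whenever $|t|\le t_0:=1/\max_{i,a}|f_i(a)|$. By convexity, $\omega+\sum_it_iw_i$ is a state whenever $\sum_i|t_i|\le t_0$. Measuring $y_j$ on that state gives
$$\mathsf E\,g_j(b)=\sum_it_i\rho_{ij}.\tag{9}$$

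Let $Z$ be a standard Gaussian vector in $\mathbb R^r$. Let $\varphi:\mathbb R\to\mathbb R$ be odd and measurable, with finite range and $\nu:=\mathsf E\varphi(Z_1)^2>0$. Put
$$X_i=\varphi(Z_i),\qquad Y_j=\varphi\big((QZ)_j\big).$$
Each of $X$ and $Y$ has independent, finite-valued coordinates with mean zero and variance $\nu$.

Fix $0<\eta<1$. For small $\varepsilon>0$, let the state of $B$ given $(X,Y)$ be
$$\Omega_X=\omega+\varepsilon\sum_i\sqrt{p_i}\,X_iw_i.$$
Its average is $\omega$. Since it depends only on $X$, the pair $(Y,B)$ arises from $(X,B)$ by a stochastic map on the classical side. Data processing and the two halves of Lemma 5 yield
$$\sum_jI(Y_j:B)\le I(Y:B)\le I(X:B)\le\sum_iI(X_i:B,X_{-i}).\tag{10}$$

*Step 2: the upper bound.* For each $i$, write
$$\Omega_X=(1-\eta)\Big(\omega+\frac{\varepsilon\sqrt{p_i}X_i}{1-\eta}\,w_i\Big)+\eta\Big(\omega+\frac\varepsilon\eta\sum_{l\ne i}\sqrt{p_l}\,X_lw_l\Big).\tag{11}$$
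Both bracketed terms are states when $\varepsilon$ is small. Let $A_i$ be a classical variable with
$$\Pr(A_i=a\,|\,X)=P(a|x_i)\Big(1+\frac{\varepsilon\sqrt{p_i}X_i}{1-\eta}f_i(a)\Big).$$

Consider the following operation on $(A_i,X_{-i})$. With probability $1-\eta$, prepare $\omega_{A_i|x_i}$. Otherwise prepare the second bracketed state in (11), which depends only on $X_{-i}$. Then discard $A_i$ and the random choice.

By (8) and (11), this operation reproduces the joint state of $(X_i,B,X_{-i})$ exactly. Moreover, $X_{-i}$ is independent of $(X_i,A_i)$. Data processing, consistency and (5) give
$$I(X_i:B,X_{-i})\le I(X_i;A_i)=\frac{\varepsilon^2}{2\ln2}\cdot\frac{p_i\nu}{(1-\eta)^2}+O(\varepsilon^3).\tag{12}$$

*Step 3: the lower bound.* Measure $y_j$ on $B$ and call the outcome $b$. Its marginal law is $P(b|y_j)$. The joint law of $(Y_j,b)$ has the form required by (5), with a function $h_j$ that does not depend on $\varepsilon$. By (9),
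$$\mathsf E[Y_j\,g_j(b)]=\varepsilon\,\tilde\kappa_j,\qquad\text{where }\ \tilde\kappa_j=\sum_i\mathsf E[Y_jX_i]\sqrt{p_i}\,\rho_{ij}.$$
Thus $\tilde\kappa_j$ is the expectation of $h_j(Y_j,b)\,Y_jg_j(b)$ under the product of the marginals. Under that product law, Cauchy–Schwarz gives $\mathsf Eh_j^2\ge\tilde\kappa_j^2/\nu$. Therefore
$$I(Y_j:B)\ge I(Y_j;b)\ge\frac{\varepsilon^2}{2\ln2}\cdot\frac{\tilde\kappa_j^2}{\nu}+O(\varepsilon^3).\tag{13}$$

*Step 4: the limits.* Substitute (12) and (13) into (10). Divide by $\varepsilon^2$, let $\varepsilon\to0$, and then let $\eta\to0$. We obtain
$$\sum_j\tilde\kappa_j^2\le\nu^2.$$
Now let $\varphi$ tend to the identity in $L^2$ of the Gaussian measure. Then $\nu\to1$ and $\mathsf E[Y_jX_i]\to Q_{ji}$, so $\tilde\kappa_j\to\kappa_j(\rho)$. Hence $\sum_j\kappa_j(\rho)^2\le1$, and (3) completes the proof. ∎**Proof of Corollary 1.** Tsirelson's theorem [1] states that $C$ is quantum if and only if $C_{xy}=\langle u_x,v_y\rangle$ for vectors of length at most one. In that case it has a finite-dimensional realization.

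Statement 1 therefore implies statement 2 by Lemma 6, and statement 3 by taking the von Neumann mutual information. Conversely, either of these statements gives $\gamma\le1$, by Theorem 1 or Theorem 2. Lemma 4 with $k=1$ then supplies the vectors. ∎

## VI. Conclusion

The pairwise and axiomatic forms of information causality both imply macroscopic locality, with no restriction on the numbers of inputs or outputs. Each determines the quantum correlation matrices exactly. In both proofs, an orthogonal transformation relates a source suited to Alice's measurements to one suited to Bob's.

We have not decided whether the original inequality, with mutually independent data and unlimited copies and message length, implies macroscopic locality. Proposition 1 shows that the one-bit quadratic criterion cannot establish this. If the implication fails, Theorem 2 shows that the original inequality is strictly weaker, already for correlators, than the axioms used to derive it. Another question is which further constraints on marginals those axioms impose.

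## Appendix A. Proof of Lemma 1

Factoring the operator in Definition 1 gives linear maps $U_x,V_y$ into a Hilbert space $\mathcal H$ with
$$\|U_xf\|^2=\gamma\|f\|^2,\qquad\|V_yg\|^2=\gamma\|g\|^2,\qquad\langle V_yg,U_xf\rangle=\langle g,K_{xy}f\rangle.\tag{14}$$
For any test, the vectors $(\sqrt{p_i}\,U_{x_i}f_i)_i$ and $(\sqrt{q_j}\,V_{y_j}g_j)_j$ in $\mathcal H^r$ have squared norm $\gamma$. Since $Q$ is orthogonal, $\operatorname{val}(\rho)\le\gamma$.

Conversely, let $0<c<\gamma$. The symmetric operators with the blocks prescribed in Definition 1 form an affine space $\mathcal S$ that misses the positive definite cone. Separation gives a nonzero $W\succeq0$ with $\operatorname{tr}(WS)\le0$ for all $S\in\mathcal S$.

A linear functional bounded above on an affine space is constant on it. So $W$ vanishes in every unprescribed block, and
$$W=\begin{pmatrix}\Lambda_A&-J^{\mathsf T}\\-J&\Lambda_B\end{pmatrix},$$
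where $\Lambda_A$ is block diagonal in $x$ and $\Lambda_B$ is block diagonal in $y$. Positivity implies $J=\Lambda_B^{1/2}R\,\Lambda_A^{1/2}$ for a contraction $R$.

Let $K$ be the operator with blocks $K_{xy}$, and let $\|\cdot\|_{\rm tr}$ be the trace norm. Then
$$\tfrac c2\big(\operatorname{tr}\Lambda_A+\operatorname{tr}\Lambda_B\big)\le\operatorname{tr}(J^{\mathsf T}K)\le\big\|\Lambda_B^{1/2}K\Lambda_A^{1/2}\big\|_{\rm tr}.$$
The left side is positive, so neither $\Lambda_A$ nor $\Lambda_B$ is zero. Normalize both to have trace one. By the inequality of arithmetic and geometric means, the trace norm is then at least $c$.

Choose orthonormal eigenbases $f_i$ and $g_j$ that respect the blocks, with eigenvalues $p_i$ and $q_j$. Pad the shorter list with repeated vectors of weight zero. The square matrix $(\sqrt{q_j}\,\rho_{ij}\sqrt{p_i})_{j,i}$ has trace norm at least $c$. Its orthogonal polar factor $Q$ gives $\operatorname{val}(\rho)\ge c$. Finally, perturb $p$ and $q$ to be strictly positive, which changes the value arbitrarily little. ∎

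## Appendix B. Proof of Lemma 2

The function $\psi_L$ is bounded and continuous. By the central limit theorem, the expectation converges to its value for a jointly Gaussian pair $(Z,Z')$ with the same means and covariance. If $\phi$ is the standard normal density, then
$$\mathsf E\big(Z-L\psi_L(Z)\big)^2=2\int_0^\infty t^2\phi(t+L)\,dt\le e^{-L^2/2}.$$
Also $|L\psi_L(Z)|\le|Z|$. Replacing one factor at a time and applying Cauchy–Schwarz gives
$$\big|L^2\,\mathsf E[\psi_L(Z)\psi_L(Z')]-\rho\big|\le2e^{-L^2/4}.$$
The claimed bound follows for large $n$. ∎

## Appendix C. Proof of Lemma 3

Take $n\ge2$ with $\theta\sqrt n\max|\xi|\le n$ and $\theta^2n+1\le n$. We generate $S\in\{-n,-n+2,\dots,n\}$ with $\mathsf E[S|\xi]=\theta\sqrt n\,\xi$ in one of two ways.

- Unbiased rounding to the neighbouring allowed values gives $\mathsf ES^2\le\theta^2n+1\le n$.
- Unbiased rounding to $\pm n$ gives $\mathsf ES^2=n^2>n$.

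A suitable mixture, with weight independent of $\xi$, has $\mathsf ES^2=n$.

Given $S$, choose $D$ uniformly among the sign vectors with sum $S$. Exchangeability gives $\mathsf E[D_\ell|\xi]=\theta\xi/\sqrt n$. It also gives
$$n=\mathsf ES^2=n+n(n-1)\,\mathsf E[D_1D_2],$$
so distinct coordinates are uncorrelated. Every step commutes with negation. ∎

## Appendix D. Proof of Lemma 4

Extend the maps in (14) to functions of arbitrary mean by
$$\tilde U_xf=\big(\mathsf Ef,\ U_x(f-\mathsf Ef)\big)\in\mathbb R\oplus\mathcal H,$$
and define $\tilde V_y$ likewise. These maps have norm at most $\sqrt{\bar\gamma}$, and $\langle\tilde U_xf,\tilde V_yg\rangle=\mathsf E[fg|x,y]$.

Let $u_{a|x}$ and $v_{b|y}$ be the images of the indicator functions. Then $\langle u_{a|x},v_{b|y}\rangle=P(a,b|x,y)$. Tensoring with an identity preserves operator norms, so for any Hilbert space vectors $z_a$,
$$\Big\|\sum_au_{a|x}\otimes z_a\Big\|^2\le\bar\gamma\sum_aP(a|x)\|z_a\|^2.\tag{15}$$

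Set
$$u_\alpha=\sum_{\mathbf a}\alpha(\mathbf a)\bigotimes_{t=1}^ku_{a_t|x_t(\mathbf a)},$$
and define $v_\beta$ likewise. The product formula for wirings gives $\langle u_\alpha,v_\beta\rangle=\mathsf E[\alpha\beta]$. For the norm bound, apply (15) to the factor queried at the root of the tree, and use induction on the subtrees. ∎

## Appendix E. Proof of Lemma 5

Independence and consistency give $I(X_i:X_1,\dots,X_{i-1})=0$. The chain rule therefore yields
$$I(X:B)=\sum_iI(X_i:B,X_1,\dots,X_{i-1}).$$
By data processing, the $i$th term lies between $I(X_i:B)$ and $I(X_i:B,X_{-i})$. ∎

## Appendix F. Proof of Lemma 6

Include the shared randomness in Bob's system. Let $\tau_D$ be the joint state of that system and the message, given $D$. Its two blocks sum to Bob's reduced state $\tau_B$, which does not depend on $D$. Hence $\tau_D\preceq\tau_B\oplus\tau_B$.

Put $\bar\tau=\mathsf E\tau_D$. For Hermitian operators on its support, define the Hilbert norm
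$$\|\Delta\|_*^2=\operatorname{tr}\big(\Delta\,\bar\tau^{-1/2}\Delta\,\bar\tau^{-1/2}\big).$$
Then $\|\bar\tau\|_*=1$, and
$$\mathsf E\|\tau_D\|_*^2\le\mathsf E\operatorname{tr}\big((\tau_B\oplus\tau_B)\,\bar\tau^{-1/2}\tau_D\,\bar\tau^{-1/2}\big)\le2.$$
Let $\Delta_s=\mathsf E[D_s\tau_D]$. Bessel's inequality for the orthonormal system $1,D_1,\dots,D_N$ gives $\sum_s\|\Delta_s\|_*^2\le1$.

Let $\{E_g\}$ be Bob's measurement on question $s$. Put $O=\sum_gh_s(g)E_g$, with $h_s$ as in (4). Two applications of Cauchy–Schwarz, followed by $O^2\preceq\sum_gh_s(g)^2E_g$, give
$$\begin{aligned}\mathsf Eh_s^2=\operatorname{tr}(O\Delta_s)&\le\|\Delta_s\|_*\sqrt{\operatorname{tr}(O\bar\tau^{1/2}O\bar\tau^{1/2})}\\&\le\|\Delta_s\|_*\sqrt{\operatorname{tr}(\bar\tau O^2)}\le\|\Delta_s\|_*\sqrt{\mathsf Eh_s^2}.\end{aligned}$$
Thus $\sum_s\mathsf Eh_s^2\le1$, and (4) proves (1). ∎

## Appendix G. Proof of Proposition 1

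Write $\epsilon=d^{-1/4}/4$ and $H_{xy}=(-1)^{x\cdot y}$. The test with uniform weights and $Q=H/\sqrt d$ has value $\epsilon\sqrt d$. By Lemma 1, $\gamma\ge d^{1/4}/4$.

For a wiring $\alpha$ and a set $S$ of copies, define a vector indexed by input strings $z$ on $S$:
$$\hat\alpha_S(z)=\mathsf E\Big[\alpha(\mathbf a)\,\mathbf 1\{x_S(\mathbf a)=z\}\prod_{t\in S}a_t\Big],$$
where $\mathbf a$ is uniform. Define $\hat\beta_S$ likewise. Expanding the product formula gives
$$\mathsf E[\alpha\beta]=\sum_S\epsilon^{|S|}\big\langle\hat\alpha_S,H^{\otimes S}\hat\beta_S\big\rangle.\tag{16}$$

We claim that
$$\sum_S3^{-|S|}\|\hat\alpha_S\|_{4/3}^2\le\mathsf E\alpha^2.\tag{17}$$
Suppose the root queries copy $t$ with input $x$, and let $\alpha^\pm$ be the two subtrees. For $t\notin S$,
$$\hat\alpha_S=\tfrac12(\hat\alpha_S^++\hat\alpha_S^-),\qquad\hat\alpha_{S\cup\{t\}}=e_x\otimes\tfrac12(\hat\alpha_S^+-\hat\alpha_S^-).$$
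The claim follows by induction from the uniform convexity inequality [21]
$$\|u\|_{4/3}^2+\tfrac13\|v\|_{4/3}^2\le\tfrac12\big(\|u+v\|_{4/3}^2+\|u-v\|_{4/3}^2\big).$$

Fix the randomness of a protocol, as in Step 1 of Section IV, and put
$$w_{s,S}=\tfrac12H^{\otimes S}\big(\hat\beta_{s,S}^+-\hat\beta_{s,S}^-\big).$$
The Hausdorff–Young inequality gives $\|H^{\otimes S}\|_{4/3\to4}\le d^{|S|/4}$. With (17) for Bob's wirings, this implies
$$\sum_S(3\sqrt d)^{-|S|}\|w_{s,S}\|_4^2\le1.\tag{18}$$

Let $\sum_sc_s^2=1$. Four-wise independence and Minkowski's inequality give
$$\mathsf E\Big\|\sum_sc_sD_sw_{s,S}\Big\|_4^4\le3\sum_z\Big(\sum_sc_s^2w_{s,S}(z)^2\Big)^2\le3\Big(\sum_sc_s^2\|w_{s,S}\|_4^2\Big)^2.$$
Consequently,
$$\mathsf E\Big\|\sum_sc_sD_sw_{s,S}\Big\|_4^2\le3^{|S|/2}\sum_sc_s^2\|w_{s,S}\|_4^2.$$
For $S=\emptyset$ the vectors are scalars, and this holds with equality.

Combining (6), (16) and (17) with the Hölder and Cauchy–Schwarz inequalities, we obtain
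$$\begin{aligned}\Big(\sum_sc_s\,\mathsf E[D_sG_s]\Big)^2&\le\sum_S(3\epsilon^2)^{|S|}\,\mathsf E\Big\|\sum_sc_sD_sw_{s,S}\Big\|_4^2\\&\le\sum_sc_s^2\sum_S(3\sqrt3\,\epsilon^2)^{|S|}\|w_{s,S}\|_4^2.\end{aligned}$$
Since $9\sqrt3<16$, we have $3\sqrt3\,\epsilon^2\le1/(3\sqrt d)$. By (18), the right side is at most one. Maximizing over the unit vector $(c_s)$ proves the proposition. ∎
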